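\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}

\title{An elementary proof of the order of the Dirichlet-Bohr radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirichlet polynomials, Bohr radius}
\subjclass[2020]{30B50, 11M41, 32A05}

\begin{document}

\begin{abstract}
Let $\Omega(n)$ count the prime factors of $n$ with multiplicity, and let $L(x)$ be the largest $r$ such that
\[
\sum_{n\le x}|a_n|r^{\Omega(n)}\le \sup_{t\in\mathbb R}\Big|\sum_{n\le x}a_n n^{-it}\Big|
\]
for all complex $a_n$. Carando, Defant, Garc\'{\i}a, Maestre and Sevilla-Peris showed that $L(x)\asymp(\log x)^{1/4}x^{-1/8}$. We give a short proof of their theorem, including the form in which the radius varies with $n$. It needs no polarization theorem, no hypercontractivity and no prior inequality for homogeneous Dirichlet polynomials. The only results quoted are Kronecker's theorem and Chebyshev's bounds. The method also gives $\frac18\le L(x)\,\pi(\sqrt x)^{1/4}\le 1$ for large $x$.
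\end{abstract}

\maketitle

\section{Introduction}

\noindent In his work on absolute convergence, H.~Bohr \cite{Bo13} viewed a Dirichlet series as a power series with one variable for each prime. The same investigation led to the theorem \cite{Bo14} that $\sum_k|c_k|3^{-k}\le\sup_{|z|<1}|\sum_k c_kz^k|$ for every bounded power series on the disc. Boas and Khavinson \cite{BoKh97} studied the radius that replaces $1/3$ on a polydisc, and its asymptotic behaviour was found in \cite{DFOOS,BPS}.

Carando, Defant, Garc\'{\i}a, Maestre and Sevilla-Peris \cite{CDGMS} posed the corresponding problem for Dirichlet polynomials of a given length $x\ge2$. Their \emph{Dirichlet-Bohr radius} $L(x)$ is the largest $r\ge 0$ such that
\[
\sum_{n\le x}|a_n|r^{\Omega(n)}\le \sup_{\re s>0}\Big|\sum_{n\le x}a_n n^{-s}\Big|
\]
for all complex coefficients. They proved that $L(x)$ has the order $(\log x)^{1/4}x^{-1/8}$. The purpose of this note is to give a simpler proof of that result, which is Theorem~\ref{main} below.

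The difficult half is the lower estimate, and its proof in \cite{CDGMS} has three layers. The problem is first reduced to homogeneous radii by Carath\'eodory's inequality, as in \cite{DGM}. These radii are estimated through a version of the Balasubramanian--Calado--Queff\'elec inequality \cite{BCQ} with explicit dependence on the degree. That version is in turn derived from a mixed norm inequality quoted from \cite{DFOOS}, which rests on Harris' polarization theorem \cite{Ha75} and Bayart's hypercontractive inequality \cite{Ba02}. The lower estimate for $L(x)$ can also be deduced from a later theorem of Bayart, Defant and Schl\"uters on general index sets \cite[Section~3]{BDS}. This replaces the middle layer by a count, but keeps the other two.

We make three simplifications.
\begin{itemize}
\item The reduction to homogeneous radii and the polarization theorem are both replaced by the estimate of one Fourier coefficient of a nonnegative function of two variables (Lemma~\ref{gradient}).
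\item A loss of $C^m$ in degree $m$ is harmless, so a fourth moment can take the place of hypercontractivity (Lemma~\ref{moment}).
\item All degrees $m\ge3$ are dominated by a single convergent series. We need no sums over primes that are uniform in $m$, and no bound on $m$ in terms of $x$. The distribution of the primes matters only for $m=2$.
\end{itemize}

Several ideas are borrowed. Grouping the integers by their largest prime factor before applying the Cauchy--Schwarz inequality is taken from \cite{CDGMS}, which follows \cite{BCQ}. The bound for the cofactor of that prime appears in \cite[Section~4]{BDS}. Aligning phases and then integrating over the torus is the scheme of \cite{DFOOS}. The positivity argument in Lemma~\ref{gradient} is the classical proof of Carath\'eodory's inequality, carried out in two variables. Lemma~\ref{moment} is a weak form of the inequalities of Bayart \cite{Ba02} and Helson \cite{He06}. Its proof is the standard moment argument going back to Littlewood \cite{Li30}; see \cite{BoSe16} for its use with homogeneous Dirichlet polynomials. For the upper estimate we use a symmetric form of the example in \cite{CDGMS}, an idea that originates with Toeplitz \cite{To13}.

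\subsection{Notations}
The letters $p,q$ denote primes, $p_j$ is the $j$-th prime, and $\pi(y)$ is the number of primes up to $y$. We write $\nu_p(n)$ for the exponent of $p$ in $n$, so that $\Omega(n)=\sum_p\nu_p(n)$. The sets
\[
E(m,q)=\{n:\ \Omega(n)=m\text{ and $q$ is the largest prime factor of }n\},\qquad m\ge1,
\]
partition the integers $n\ge2$. The constants implied by $\ll$, $\gg$ and $\asymp$ are absolute. We use Chebyshev's bounds $\pi(y)\asymp y/\log y$ for $y\ge2$, and their consequence
\begin{equation}\label{cheb}
\sum_{p\le y}\frac1{\sqrt p}=\frac{\pi(y)}{\sqrt y}+\frac12\int_2^y\frac{\pi(t)}{t^{3/2}}\,dt\ll\frac{\sqrt y}{\log y}.
\end{equation}

Throughout, $D(s)=\sum_{n\le x}a_nn^{-s}$, with $a_n=0$ for $n>x$, and $\|D\|_\infty=\sup_{t\in\mathbb R}|D(it)|$. For $z=(z_p)_{p\le x}$ and $n$ with no prime factor above $x$, put $z(n)=\prod_pz_p^{\nu_p(n)}$. Let $\mathbb T$ be the unit circle. The monomials $z(n)$ are orthonormal on $\mathbb T^{\pi(x)}$; all integrals over tori, and the norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_4$, refer to normalized Lebesgue measure. We set
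\[
F(z)=\sum_{n\le x}a_nz(n),\qquad F_m(z)=\sum_{n\le x,\ \Omega(n)=m}a_nz(n),\qquad \partial_q=\frac{\partial}{\partial z_q}.
\]
The numbers $\log p$ are linearly independent over $\mathbb Q$, so by Kronecker's theorem the points $(p^{-it})_{p\le x}$, $t\in\mathbb R$, are dense in $\mathbb T^{\pi(x)}$. With the maximum principle this gives Bohr's observation
\begin{equation}\label{bohr}
|F(z)|\le\|D\|_\infty\qquad\text{whenever all }|z_p|\le1.
\end{equation}
In particular, $\|D\|_\infty=\sup_{\re s>0}|D(s)|$.

\section{Main result}

\noindent For $t\ge2$ let
\[
\phi(t)=\frac{(\log t)^{1/4}}{t^{1/8}}.
\]

\begin{theorem}[{\cite[Theorem~2.1]{CDGMS}}]\label{main}
For $x\ge2$,
\[
L(x)\asymp\phi(x).
\]
Moreover, there is an absolute constant $c>0$ such that every Dirichlet polynomial $D=\sum_{n\le x}a_nn^{-s}$ satisfies
\begin{equation}\label{weighted}
|a_1|+\sum_{2\le n\le x}|a_n|\big(c\,\phi(n)\big)^{\Omega(n)}\le\|D\|_\infty.
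\end{equation}
\end{theorem}

Since \eqref{weighted} involves $\phi(n)$ in place of $\phi(x)$, it says more than $L(x)\gg\phi(x)$. We prove \eqref{weighted} directly.

\subsection{Reduction}
The first lemma controls the gradient of each homogeneous part of $F$, and accounts for the constant term at the same time.

\begin{lemma}\label{gradient}
For $m\ge1$ and $z\in\mathbb T^{\pi(x)}$,
\[
\sum_{q\le x}|\partial_qF_m(z)|\le2^{m+1}\big(\|D\|_\infty-|a_1|\big).
\]
\end{lemma}

\begin{proof}
Multiplying $D$ by a number of modulus one, we may assume $a_1\ge0$. Choose $w\in\mathbb T^{\pi(x)}$ with $w_q\,\partial_qF_m(z)\ge0$ for all $q$, and consider the polynomial
\[
G(u,v)=F\Big(\frac{uz+vw}2\Big),\qquad u,v\in\mathbb T.
\]
Its part of degree $m$ is $2^{-m}F_m(uz+vw)$. Hence the coefficient of $u^{m-1}v$ in $G$ is
\[
b=2^{-m}\sum_qw_q\,\partial_qF_m(z)=2^{-m}\sum_q|\partial_qF_m(z)|.
\]
By \eqref{bohr}, the function $H=\|D\|_\infty-\re G$ is nonnegative on $\mathbb T^2$. Since $\overline G$ contains no positive power of $v$,
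\[
\frac b2=\Big|\int_{\mathbb T^2}H(u,v)\,\bar u^{m-1}\bar v\Big|\le\int_{\mathbb T^2}H=\|D\|_\infty-a_1.\qedhere
\]
\end{proof}

\subsection{The tool}
The lower estimate will come from the following criterion.

\begin{proposition}\label{tool}
Let $(r_n)_{n\ge2}$ be nonnegative numbers such that
\[
\sum_{n\in E(m,q)}r_n^{2m}\le1\qquad\text{for all $m\ge1$ and all primes $q$.}
\]
Then every Dirichlet polynomial $D$ satisfies
\[
|a_1|+\sum_{n\ge2}|a_n|\Big(\frac{r_n}8\Big)^{\Omega(n)}\le\|D\|_\infty.
\]
\end{proposition}

To pass from Lemma~\ref{gradient} to the coefficients, we compare two norms.

\begin{lemma}\label{moment}
If $g$ is a homogeneous polynomial of degree $d\ge0$, then $\|g\|_2\le2^d\|g\|_1$.
\end{lemma}

\begin{proof}
Write $g=\sum_{\Omega(k)=d}b_kz(k)$. An integer $n$ with $\Omega(n)=2d$ has at most $2^{2d}$ divisors, so the Cauchy--Schwarz inequality gives
\[
\|g\|_4^4=\|g^2\|_2^2=\sum_n\Big|\sum_{kl=n}b_kb_l\Big|^2\le4^d\sum_{k,l}|b_kb_l|^2=4^d\|g\|_2^4.
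\]
H\"older's inequality applied to $|g|^2=|g|^{2/3}|g|^{4/3}$ now yields
\[
\|g\|_2^6\le\|g\|_1^2\,\|g\|_4^4\le4^d\,\|g\|_1^2\,\|g\|_2^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tool}]
Let $m\ge1$ and $q\le x$. For $n\in E(m,q)$, the coefficient of $z(n/q)$ in $\partial_qF_m$ is $\nu_q(n)a_n$, and $\nu_q(n)\ge1$. By the Cauchy--Schwarz inequality, Parseval's identity and Lemma~\ref{moment},
\[
\sum_{n\in E(m,q)}|a_n|r_n^m\le\Big(\sum_{n\in E(m,q)}|a_n|^2\Big)^{1/2}\le\|\partial_qF_m\|_2\le2^{m-1}\|\partial_qF_m\|_1.
\]
Summing over $q$ and integrating the bound of Lemma~\ref{gradient}, we get
\[
\sum_{\Omega(n)=m}|a_n|r_n^m\le4^m\big(\|D\|_\infty-|a_1|\big).
\]
Divide by $8^m$ and sum over $m\ge1$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of \eqref{weighted} and of the lower estimate in Theorem~\ref{main}]
We bound the sums
\[
S(m,q)=\sum_{n\in E(m,q)}\phi(n)^{2m}.
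\]
Fix $\gamma$ with $\frac19<\gamma<\frac18$, say $\gamma=0.12$, and then $B$ such that $\phi(n)\le Bn^{-\gamma}$ for all $n\ge2$. Clearly $S(1,q)\le B^2$, and by \eqref{cheb},
\[
S(2,q)=\sum_{p\le q}\frac{\log (pq)}{\sqrt{pq}}\le\frac{2\log q}{\sqrt q}\sum_{p\le q}\frac1{\sqrt p}\ll1.
\]
Let $m\ge3$ and $n=kq\in E(m,q)$. Then $k\le q^{m-1}$, so $n\ge k^{m/(m-1)}$. Since $2m^2-9(m-1)=(2m-3)(m-3)\ge0$, it follows that
\begin{equation}\label{nine}
n^{2m}\ge k^9.
\end{equation}
Therefore
\[
S(m,q)\le B^{2m}\sum_{k\ge1}k^{-9\gamma},
\]
and the series converges. Altogether there is an absolute constant $A$ with $S(m,q)\le A^{2m}$ for all $m$ and $q$. Proposition~\ref{tool} with $r_n=\phi(n)/A$ gives \eqref{weighted} with $c=1/(8A)$.

The function $\phi$ is positive and continuous on $[2,\infty)$, and decreases on $[e^2,\infty)$. Hence $\phi(n)\gg\phi(x)$ for $2\le n\le x$, and \eqref{weighted} implies $L(x)\gg\phi(x)$.
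\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem~\ref{main}]
The polynomial $2^{-s}$ shows that $L(x)\le1$, so we may assume $x\ge4$. Let $N=\pi(\sqrt x)$ and $U=(e^{2\pi ijk/N})_{j,k=1}^N$, and take
\[
D(s)=\sum_{j,k=1}^NU_{jk}\,(p_jp_k)^{-s}.
\]
Every integer $n=p_jp_k$ occurring here satisfies $n\le x$ and $\Omega(n)=2$. As $U$ is symmetric, no cancellation occurs when like terms are collected, so $\sum_n|a_n|=N^2$. As $U/\sqrt N$ is unitary and the vector $\xi=(p_j^{-it})_{j\le N}$ has Euclidean length $\sqrt N$, we have $|D(it)|=|\xi^{T}U\xi|\le N^{3/2}$. Thus $L(x)^2N^2\le N^{3/2}$, that is,
\begin{equation}\label{upper}
L(x)\le\pi(\sqrt x)^{-1/4}.
\end{equation}
By Chebyshev's lower bound, the right side is $\ll\phi(x)$.
\end{proof}

\section{Dirichlet-Bohr radii of finite sets}

\noindent The proof of Theorem~\ref{main} is complete. We add what the same tool gives for radii that do not depend on $n$. Let $J$ be a finite set of positive integers containing some $n\ge2$. As in \cite{CDGMS}, define $L(J)$ in the same way as $L(x)$, using the Dirichlet polynomials supported on $J$.

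\begin{proposition}\label{sets}
If $R>0$ and $|J\cap E(m,q)|\le R^{2m}$ for all $m$ and $q$, then $L(J)\ge1/(8R)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{tool} with $r_n=1/R$ for $n\in J$ and $r_n=0$ otherwise.
\end{proof}

This is a variant, for the polydisc, of the bound for general index sets in \cite[Section~3]{BDS}. It yields the order of $L(x)$ by counting, with explicit constants.

\begin{example}
Let $x\ge4$ and $J=\{n:n\le x\}$. The set $J\cap E(m,q)$ has at most one element if $m=1$, at most $\pi(\sqrt x)$ elements if $m=2$, and, by \eqref{nine}, at most $x^{2m/9}$ elements if $m\ge3$. Proposition~\ref{sets} and \eqref{upper} give
\[
\frac18\min\big\{\pi(\sqrt x)^{-1/4},\,x^{-1/9}\big\}\le L(x)\le\pi(\sqrt x)^{-1/4},
\]
without any information on the distribution of the primes. By Chebyshev's lower bound, $\pi(\sqrt x)\ge x^{4/9}$ for all large $x$, and then
\[
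\frac18\le L(x)\,\pi(\sqrt x)^{1/4}\le1.
\]
\end{example}

\begin{example}
For $J=\{n\le x:\Omega(n)\ne2\}$ the same count gives $L(J)\ge\frac18x^{-1/9}$. So the exponent $1/8$ in Theorem~\ref{main} is due to the products of two primes alone.
\end{example}

\end{document}
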